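\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{colonequals}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dD}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The error term in counting 3-isogenies]{The error term in counting elliptic curves \\ with an isogeny of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the error term in the count of elliptic curves over $\Q$ of height at most $X$ with a $3$-isogeny, and we show that it is $\Omega_\pm(X^{5/24})$. The Riemann hypothesis is equivalent to its having size $X^{5/24+o(1)}$ on average, and implies that it is $O(X^{31/144+\eps})$.
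\end{abstract}

\maketitle

\section{Introduction}

Few elliptic curves over $\Q$ carry a given level structure, and much recent work asks exactly how few. To order the curves, write each one in its unique model
\begin{equation}
E\colon y^2=x^3+Ax+B
\end{equation}
with $A,B\in\Z$ and $\gcd(A^3,B^2)$ free of twelfth powers, and give it the height
\begin{equation}
\hht(E)\colonequals\max(4|A|^3,27B^2).
\end{equation}
Harron--Snowden \cite{HS} found the order of growth of the number of curves with each torsion subgroup. For isogenies, let $N_3(X)$ be the number of $E$ with $\hht(E)\le X$ that have a $3$-isogeny over $\Q$. Pizzo--Pomerance--Voight \cite[Theorem 1.3]{PPV} proved that
\begin{equation}\label{eqn:defR}
N_3(X)=\frac{2}{3\sqrt3\,\zeta(6)}X^{1/2}+c_1X^{1/3}\log X+c_2X^{1/3}+R(X)
\end{equation}
with $R(X)=O(X^{7/24})$. They evaluated $c_1=0.107437\ldots$ and estimated $c_2\approx0.16$ from data. Other degrees have since been treated by Boggess--Sankar \cite{BS}, Pomerance--Schaefer \cite{PS}, Molnar--Voight \cite{MoV}, and Molnar \cite{Molnar}, among others; see Darda--Han \cite{DH} for a recent account. As far as we know, the exponent $7/24$ has not been lowered.

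In this article we bound $R(X)$ from above and from below. We write RH for the Riemann hypothesis.

\begin{thm}\label{thm:main}
The constant $c_2=0.163839\ldots$ is given by the closed formula \eqref{eqn:c2}. For large $X$ and every $\eps>0$, the following hold.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $R(X)\ll X^{1/4}\exp\bigl(-c(\log X)^{3/5}(\log\log X)^{-1/5}\bigr)$.
\item[(b)] If $2/3\le\theta<1$ and $\zeta(s)\neq0$ for $\re s>\theta$, then $R(X)\ll X^{(2+\theta)/12+\eps}$.
\item[(c)] On RH, we have $R(X)\ll X^{31/144+\eps}$.
\end{enumerate}
\end{thm}

The preprint \cite{OAI} shows that $\zeta(s)\ne0$ for $\re s>7/8$ (see also \cite{Liu}), and with this input (b) gives $R(X)\ll X^{23/96+\eps}$. A proof of RH itself has very recently been reported (see the references in \cite{Criteria}). We have not seen it, so we keep RH as a hypothesis.

The exponent in (c) cannot be lowered beyond $30/144=5/24$, and on average this is the true exponent.

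\begin{thm}\label{thm:order}
Unconditionally, $R(X)=\Omega_\pm(X^{5/24})$, and $X^{-1}\int_1^X|R(x)|\dD x\gg X^{5/24}$ for all large $X$. Moreover, for each $p\in[1,4]$, RH holds if and only if
\begin{equation}\label{eqn:mean}
\Bigl(\frac1X\int_1^X|R(x)|^p\dD x\Bigr)^{1/p}=X^{5/24+o(1)}.
\end{equation}
\end{thm}

The best possible statement would thus be $R(X)\ll X^{5/24+\eps}$ for every $X$. We do not prove this, even on RH. It implies RH by Theorem \ref{thm:order}, and it follows from square-root cancellation in one family of M\"obius sums (Proposition \ref{prop:sqrt}).

The zeros of $\zeta$ enter through quadratic twists. Twists are indexed by squarefree integers, so they contribute a factor $\zeta(s/2)/\zeta(s)$ to the generating function, and a zero $\rho$ then produces an oscillation of size $X^{(2+\re\rho)/12}$.

Dirichlet series were used to count isogenies in \cite{MoV,Molnar}, and the zeros of $\zeta$ appear in related error terms in \cite{PS,Molnar}. We also borrow from the theory of squarefree numbers. The splitting of $1/\zeta(s)$ in section \ref{sec:RH} is due to Montgomery--Vaughan \cite{MV}, bilinear sums were combined with it by Baker--Pintz \cite{BP} and others, and the kernel in Proposition \ref{prop:lower} follows Pintz \cite{Pintz}.

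\subsection*{Contents}
Section \ref{sec:setup} expresses the count as a contour integral. From it we read off $c_2$ and parts (a) and (b) of Theorem \ref{thm:main} in section \ref{sec:asymp}, and Theorem \ref{thm:order} in section \ref{sec:order}. In section \ref{sec:exp} we estimate an exponential sum, which yields part (c) in section \ref{sec:RH}. Section \ref{sec:comp} compares the results with numerical data.

\section{Setup}\label{sec:setup}

In this section, we reduce the count to a contour integral. We write $s=\sigma+it$ and $e(x)\colonequals e^{2\pi ix}$, and $\eps>0$ is a small number that may change from line to line. Throughout, $X$ and $T$ are related by
\[ X=108\,T^{12}. \]

Let $\psi_{A,B}(x)\colonequals3x^4+6Ax^2+12Bx-A^2$ be the $3$-division polynomial. Following \cite{PPV}, let $N(X)$ be the number of $(A,B,a)\in\Z^3$ such that:
\begin{enumerate}
\item[(N1)] $A\ne0$ and $\psi_{A,B}(a)=0$;
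\item[(N2)] $|A|\le3T^4$ and $|B|\le2T^6$;
\item[(N3)] $4A^3+27B^2\ne0$; and
\item[(N4)] $\gcd(A^3,B^2)$ is free of twelfth powers.
\end{enumerate}
We take two facts from \cite[\S2]{PPV}. First, for $A,B\in\Z$ every rational root of $\psi_{A,B}$ is an integer. Second,
\begin{equation}\label{eqn:N3N}
N_3(X)=\frac{2}{3\sqrt3\,\zeta(6)}X^{1/2}+N(X)+O(X^{1/6}\log X).
\end{equation}

We begin with the real region cut out by (N2). For $x>0$, let $L(x)$ be the measure of
\[ \mathcal Y(x)\colonequals\{y\in\R:|xy|\le3\text{ and }|y^2-6x^3y-3x^6|\le24\}. \]
Let $x_1=0.5517\ldots$ and $x_2=1.1506\ldots$ be the positive roots of $x^8+6x^4+8x^2-3$ and $x^8+6x^4-8x^2-3$, respectively. Put $x_3\colonequals\sqrt3$ and $r_\pm\colonequals\sqrt{12x^6\pm24}$.

\begin{lem}\label{lem:L}
The set $\mathcal Y(x)$ is an interval, empty for $x>x_3$, and
\[
L(x)=\begin{cases}
2r_+, & 0<x\le x_1;\\
3/x-3x^3+r_+, & x_1\le x\le1;\\
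6/x, & 1\le x\le x_2;\\
3/x+3x^3-r_-, & x_2\le x\le x_3.
\end{cases}
\]
The function $L$ is continuous, and it is smooth on the closure of each piece. Its derivative is continuous except for jumps at $x_1,x_2,x_3$, of sizes
\[ J_1=-12.96\ldots,\qquad J_2=-22.80\ldots,\qquad J_3=32/5. \]
The piecewise second derivative $L''$ has total variation less than $10^8$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $p(y)\colonequals y^2-6x^3y-3x^6=(y-3x^3)^2-12x^6$. If $x^6\le2$, then $|p(y)|\le24$ means $|y-3x^3|\le r_+$. If $x^6>2$, then $y\le3/x$ forces $y<3x^3$, and $|p(y)|\le24$ means $3x^3-r_+\le y\le3x^3-r_-$. So $\mathcal Y(x)$ is an interval. With $\alpha=x^2$, we have
\[ p(-3/x)-24=-3(\alpha-1)^3(\alpha+3)/\alpha,\qquad p(-3/x)+24=-3(\alpha+1)^3(\alpha-3)/\alpha. \]
Also $p(3/x)=9/\alpha-18\alpha-3\alpha^3$ is decreasing, with the values $24$ at $x_1$ and $-24$ at $x_2$. Hence the left endpoint changes from $3x^3-r_+$ to $-3/x$ at $1$. The right endpoint changes from $3x^3+r_+$ to $3/x$ at $x_1$, and to $3x^3-r_-$ at $x_2$. The endpoints meet at $x_3$. This gives the formula for $L$.

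Differentiating, we find that $L'(1)=-6$ from both sides, that $L'(x_3^-)=-32/5$, and that $J_i=-3(1+x_i^4)^2/(x_i^2|1-x_i^4|)$ for $i=1,2$. Finally, $r_\pm\ge1.9$ wherever they occur, and the first three derivatives of $r_\pm^2$ are at most $1123$, $3240$, and $7483$. The chain rule gives $|L''|\le10^5$ and $|L'''|\le5\cdot10^7$ on each piece, and the last assertion follows.
\end{proof}

For $\sigma>1$, define $K(s)\colonequals\int_0^\infty L(x)x^{s-2}\dD x$. Two integrations by parts give
\begin{equation}\label{eqn:K}
s(s-1)K(s)=J_1x_1^s+J_2x_2^s+J_3x_3^s+\int_0^{x_3}L''(x)x^s\dD x.
\end{equation}
So $K$ continues to $\sigma>0$ with only a simple pole at $s=1$, and $K(s)\ll|t|^{-2}$ for $0<\sigma\le3$ and $|t|\ge1$. Put
\begin{equation}\label{eqn:Z}
Z(s)\colonequals C(s)K(s)\frac{\zeta(s-1)\zeta(s/2)}{\zeta(s)},\qquad\text{where}\quad C(s)\colonequals\frac{1+3^{1-s/2}}{3(1+3^{-s/2})\zeta(s+2)}.
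\end{equation}
The factor $C(s)$ is a Dirichlet series $\sum_nC_nn^{-s/2}$, absolutely convergent for $\sigma>0$, and it has no zero with $0<\sigma<2$.

\begin{prop}\label{prop:integral}
We have
\[ N(X)=\frac{T^2}{2\pi i}\int_{(3)}Z(s)T^s\dD s+O(T^2). \]
\end{prop}

\begin{proof}
Let $N^*(X)$ count the triples satisfying (N1)--(N3). Each is uniquely of the form $(d^4A,d^6B,d^2a)$ with $d\ge1$ and $(A,B)$ satisfying (N4), and here $a\in\Z$ because it is a rational root of $\psi_{A,B}$. So
\begin{equation}\label{eqn:mobius}
N(X)=\sum_{d\ge1}\mu(d)N^*(X/d^{12}).
\end{equation}

By (N1) we have $a\ne0$, and the symmetry $(A,B,a)\mapsto(A,-B,-a)$ lets us count $a>0$ and double. The equation $\psi_{A,B}(a)=0$ can be written as
\[ (A+3a^2)^2=12a(a^3+Aa+B). \]
It determines $B$, and $B\in\Z$ if and only if $12a\mid(A+3a^2)^2$. Let $v(n)$ be the largest integer whose square divides $n$. Then the condition puts $A$ in a single residue class modulo $12a/v(12a)=6a/v(3a)$.

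Write $a=T^2x^2$ and $A=T^4xy$ with $x>0$. Then $12B=T^6(y^2-6x^3y-3x^6)$, so (N2) says that $y\in\mathcal Y(x)$. Thus $a\le3T^2$, and $A$ runs over an interval of length $T^3\sqrt a\,L(\sqrt a/T)$. The conditions $A\neq0$ and (N3) exclude at most five values of $A$ for each $a$. Hence, for all $T>0$,
\begin{equation}\label{eqn:Nstar}
N^*(X)=\frac{T^3}{3}\sum_{a\ge1}\frac{v(3a)}{\sqrt a}L\Bigl(\frac{\sqrt a}{T}\Bigr)+O(T^2).
\end{equation}

Writing $a$ as a squarefree number times a square gives $\sum_av(a)a^{-s/2}=\zeta(s-1)\zeta(s/2)/\zeta(s)$ for $\sigma>2$. Replacing $v(a)$ by $v(3a)$ changes only the Euler factor at $3$, from $(1+z)/(1-3z^2)$ to $(1+3z)/(1-3z^2)$, where $z=3^{-s/2}$. Now insert $L(x)=\frac1{2\pi i}\int_{(3)}K(s)x^{1-s}\dD s$ in \eqref{eqn:Nstar}. The sum \eqref{eqn:mobius} replaces $T$ by $T/d$, so it supplies the factor $1/\zeta(s+2)$ and keeps the error $O(T^2)$.
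\end{proof}

\section{An asymptotic}\label{sec:asymp}

In this section, we move the contour to the left, first past the double pole at $s=2$ and then into the critical strip.

To express the residue, we recall from \cite[\S\S4--5]{PPV} the function
\[ h(\beta)\colonequals\min\Bigl\{2^{-1/3}|\beta|^{-1/2},\ 4^{1/3}3^{-1/2}\bigl|1+2\beta-\tfrac13\beta^2\bigr|^{-1/3}\Bigr\} \]
and the two integrals computed there:
\[ c_0\colonequals\int_\R h(\beta)^2\dD\beta=9.1812458638\ldots,\quad c_0'\colonequals\int_\R h(\beta)^2\log h(\beta)\dD\beta=-18.0878968694\ldots. \]
For $T>0$, define
\begin{equation}\label{eqn:I}
I(T)\colonequals\frac1{2\pi i}\int_{(3/2)}Z(s)T^s\dD s.
\end{equation}
By the convexity bound for $\zeta$, this integral converges absolutely and may be taken on any line with $1<\sigma<2$.

\begin{prop}\label{prop:RI}
Let $c_1=c_0/(8\pi^2\zeta(4))$ and
\begin{equation}\label{eqn:c2}
c_2=12c_1\Bigl(\frac{3\gamma}2-\frac14-\frac{\log3}8-\frac{\zeta'(2)}{\zeta(2)}-\frac{\zeta'(4)}{\zeta(4)}+\frac{c_0'}{2c_0}\Bigr)=0.163839\ldots,
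\end{equation}
where $\gamma$ is Euler's constant. Then \eqref{eqn:defR} holds with $R(X)=T^2I(T)+O(T^2\log X)$ for $T\ge1$.
\end{prop}

\begin{proof}
We have $\beta x^3\in\mathcal Y(x)$ if and only if $x^2\le108^{1/6}h(\beta)$. So the substitution $y=\beta x^3$ gives
\[ K(s)T^{s+2}=\frac{X^{(s+2)/12}}{s+2}\int_\R h(\beta)^{(s+2)/2}\dD\beta. \]
Near $s=2$ we have $\zeta(s-1)\zeta(s/2)=2(s-2)^{-2}\bigl(1+\frac32\gamma(s-2)+\cdots\bigr)$. Also $C(2)=1/(2\zeta(4))$ and $C'(2)/C(2)=-\frac18\log3-\zeta'(4)/\zeta(4)$. Hence the residue of $Z(s)T^{s+2}$ at $s=2$ is $c_1X^{1/3}\log X+c_2X^{1/3}$. Now combine \eqref{eqn:N3N} and Proposition \ref{prop:integral}.
\end{proof}

The pole of $K(s)$ at $s=1$ is cancelled by the zero of $1/\zeta(s)$. So $Z$ is holomorphic at every real point of $(0,2)$, and there is no term of order $X^{1/4}$.

\begin{lem}\label{lem:meansq}
Suppose that $\zeta$ has no zero with real part greater than $\theta$, where $1/2\le\theta<1$, and fix $\sigma\in(\theta,1)$. Then
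\[ I(T)=\lim_{V\to\infty}\frac1{2\pi i}\int_{\sigma-iV}^{\sigma+iV}Z(s)T^s\dD s,\qquad\text{and}\qquad\int_V^{2V}|Z(\sigma+it)|^2\dD t\ll V^{1-3\sigma+\eps}\quad(V\ge1). \]
\end{lem}

\begin{proof}
By Littlewood's argument \cite[\S14.2]{Titchmarsh}, we have $1/\zeta(s)\ll(1+|t|)^\eps$ on and to the right of the line. There $\zeta(s-1)\zeta(s/2)\ll|t|^{3/2}$ for $|t|\ge1$, so $Z(s)\to0$ uniformly as $|t|\to\infty$. This gives the first assertion. On the line, the functional equation gives $\zeta(s-1)\ll|t|^{3/2-\sigma}$. Together with the mean square of $\zeta$ on the line $1-\sigma/2$ \cite[Theorem 7.2]{Titchmarsh}, it also gives
\begin{equation}\label{eqn:zetams}
\int_{-V}^{V}|\zeta(s/2)|^2\dD t\ll V^{2-\sigma}.
\end{equation}
The second assertion follows, since $K(s)\ll|t|^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}(a)} and \textup{(b)}]
For (b), take $\sigma=\theta+\eps>2/3$ in Lemma \ref{lem:meansq}. By Cauchy's inequality, $Z$ is integrable on this line. So $I(T)\ll T^{\theta+\eps}$, and we apply Proposition \ref{prop:RI}.

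For (a), let $\eta(t)\colonequals c'(\log(|t|+10))^{-2/3}(\log\log(|t|+10))^{-1/3}$ with $c'>0$ small. By the Vinogradov--Korobov theorem \cite[Theorem 8.29]{IK}, we have $1/\zeta(s)\ll\log(|t|+10)$ for $\sigma\ge1-\eta(t)$. The convexity bound then gives $Z(s)\ll(1+|t|)^{-9/8}$ for $1-\eta(t)\le\sigma\le3/2$. Moving the contour to $\sigma=1-\eta(t)$, we get
\[ I(T)\ll T\sup_t\,T^{-\eta(t)}(1+|t|)^{-1/16}. \]
The result follows on considering separately those $t$ for which $\log(1+|t|)$ is smaller or larger than $(\log T)^{3/5}(\log\log T)^{-1/5}$.
\end{proof}

\section{Order of magnitude}\label{sec:order}

In this section, we prove Theorem \ref{thm:order}. The point to check is that the other factors of $Z$ do not cancel the zeros of $\zeta$.

\begin{lem}\label{lem:nonzero}
We have $K(s)\ne0$ for $1/2\le\sigma\le1$ and $|t|\ge10^8$.
\end{lem}

\begin{proof}
We use \eqref{eqn:K}. Since $x_2>1$, $x_1/x_2<0.49$, and $x_3/x_2<1.51$, we have
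\[ |J_1x_1^s+J_2x_2^s+J_3x_3^s|>22.8-13\cdot0.7-6.4\cdot1.51>4. \]
By one more integration by parts and Lemma \ref{lem:L}, the integral in \eqref{eqn:K} has absolute value at most $3\cdot10^8/|s+1|\le3$.
\end{proof}

Call a zero $\rho$ of $\zeta$ \textsf{visible} if $\re\rho\ge1/2$ and $K(\rho)\zeta(\rho/2)\neq0$. As $C(\rho)\zeta(\rho-1)\ne0$, a visible zero is a pole of $Z$.

\begin{lem}\label{lem:visible}
There is a visible zero with $\re\rho=1/2$. If RH fails, then there is also one with $\re\rho>1/2$.
\end{lem}

\begin{proof}
Every zero with $0<\im\rho\le3\cdot10^{12}$ has real part $1/2$, by Platt--Trudgian \cite{PT}. So by Lemma \ref{lem:nonzero}, any zero with $10^8\le\im\rho\le10^{12}$ is visible.

If RH fails, choose a zero with $\re\rho>1/2$ and with $\im\rho>0$ least. Then $\im\rho>10^8$, so $K(\rho)\ne0$. If $\zeta(\rho/2)=0$, then $1-\overline\rho/2$ would be a zero to the right of the critical line with smaller positive ordinate. So $\rho$ is visible.
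\end{proof}

\begin{prop}\label{prop:lower}
If $\rho$ is a visible zero, then $X^{-1}\int_1^X|R(x)|\dD x\gg X^{(2+\re\rho)/12}$ for all large $X$.
\end{prop}

\begin{proof}
Let
\[ G(s)\colonequals\frac{(s-1)\zeta(s)}{(s-\rho)(s+15)^{20}},\qquad\omega(y)\colonequals\frac1{2\pi i}\int_{(3/2)}G(s)y^s\dD s. \]
For $\sigma\ge-14$, the function $G$ is holomorphic and $O((1+|s|)^{-2})$. So $\omega(y)=0$ for $y<1$, and $\omega(y)\ll y^{-14}$ for $y\ge1$. The only pole of $ZG$ with $1/4\le\sigma\le3/2$ is a simple pole at $\rho$. Hence, for some $c_\rho\neq0$,
\[ \int_0^TI(y)\,\omega(T/y)\frac{\dD y}y=\frac1{2\pi i}\int_{(3/2)}Z(s)G(s)T^s\dD s=c_\rho T^\rho+O(T^{1/4}). \]
The range $y\le1$ contributes $O(1)$, because $I(y)\ll y^{3/2}$. So $\int_1^T|I(y)|y^{13}\dD y\gg T^{14+\re\rho}$. Now substitute $x=108y^{12}$ and use Proposition \ref{prop:RI}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:order}}]
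Lemma \ref{lem:visible} and Proposition \ref{prop:lower} give the lower bound for the mean of $|R|$. With H\"older's inequality, they also give the lower bound in \eqref{eqn:mean}, and they show that \eqref{eqn:mean} implies RH.

Conversely, assume RH and fix $\sigma\in(1/2,1)$. Lemma \ref{lem:meansq} and H\"older's inequality give $\int_V^{2V}|Z(\sigma+it)|^{4/3}\dD t\ll V^{1-2\sigma+\eps}$, so $Z(\sigma+it)\in L^{4/3}(\R)$. By the Hausdorff--Young inequality and Fatou's lemma, $\int_0^\infty|I(y)|^4y^{-4\sigma-1}\dD y$ is finite. Proposition \ref{prop:RI} now gives $X^{-1}\int_1^X|R(x)|^4\dD x\ll T^{8+4\sigma}$. Taking $\sigma$ close to $1/2$ proves \eqref{eqn:mean} for $p=4$, and so for $1\le p\le4$.

Finally, suppose that for one choice of sign and some $\delta>0$, the function $f(T)\colonequals\delta T^{1/2}\pm I(T)$ is nonnegative for $T\ge T_0$. By Mellin inversion, for $1<\sigma<2$ we have
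\[ \int_{T_0}^\infty f(T)T^{-s-1}\dD T=\frac{\delta T_0^{1/2-s}}{s-1/2}\pm Z(s)\mp\int_0^{T_0}I(T)T^{-s-1}\dD T, \]
and the last integral is holomorphic for $\sigma<2$. The right side has no singularity on the real interval $(1/2,2)$. So by Landau's theorem \cite[Lemma 15.1]{MVbook}, the left side converges for $\sigma>1/2$, and its absolute value at $\sigma+it$ is at most its value at $\sigma$. Therefore $\limsup_{\sigma\to1/2^+}(\sigma-\frac12)|Z(\sigma+it)|\le\delta$ for every $t$. Taking $\frac12+it$ to be a visible zero, we see that $\delta$ is at least a fixed positive number. Thus $I(T)=\Omega_\pm(T^{1/2})$, and $R(X)=\Omega_\pm(X^{5/24})$.
\end{proof}

\section{An exponential sum}\label{sec:exp}

In this section, which does not use RH, we prove the following estimate.

\begin{prop}\label{prop:mobius}
Let $D\ge1$ and $F\gg D^{2/3}$. For any interval $\mathcal I\subseteq[D,2D]$, we have
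\[ \sum_{d\in\mathcal I}\mu(d)\,e\bigl(F(d/D)^{-2/3}\bigr)\ll D^{7/10+\eps}F^{1/5}. \]
\end{prop}

By a \textsf{weight} we mean a smooth complex-valued function supported in a fixed compact subset of $(0,\infty)$, each of whose derivatives is bounded independently of all parameters. We first record a standard form of Poisson summation.

\begin{lem}\label{lem:poisson}
Fix $\nu>0$ and an integer $\ell\ge1$, and put $\varpi_\nu\colonequals(1+\nu)\nu^{-\nu/(1+\nu)}$. For every weight $w$ there are weights $w_0,\dots,w_\ell$ such that, for all $M>0$ and $\lambda\ge1$,
\begin{multline*}
\sum_{m\ge1}w(m/M)\,e\bigl(\lambda(m/M)^{-\nu}\bigr)-M\int_0^\infty w(u)e(\lambda u^{-\nu})\dD u\\
=\sum_{k\ge1}\Bigl(\frac Mk\Bigr)^{1/2}w^*_\lambda\Bigl(\frac{kM}\lambda\Bigr)\,e\Bigl(\varpi_\nu\lambda\Bigl(\frac{kM}\lambda\Bigr)^{\nu/(1+\nu)}\Bigr)+O(\lambda^{-\ell}),
\end{multline*}
where $w_\lambda^*\colonequals\sum_{j=0}^\ell\lambda^{-j}w_j$.
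\end{lem}

\begin{proof}
The left side is $M\sum_{k\ne0}\int w(u)e(\lambda(u^{-\nu}+\eta u))\dD u$, where $\eta=kM/\lambda$. For $\eta$ outside a suitable fixed compact subinterval of $(0,\infty)$, integration by parts bounds the integral by $O((\lambda+|k|M)^{-\ell-1})$. These terms contribute $O(\lambda^{-\ell})$.

There are $O(\lambda/M)$ other values of $k$. For these, $u^{-\nu}+\eta u$ has one nondegenerate critical point $(\nu/\eta)^{1/(1+\nu)}$, with critical value $\varpi_\nu\eta^{\nu/(1+\nu)}$. By stationary phase \cite[Theorem 7.7.5]{Hormander}, the integral has the form
\[ (\lambda\eta)^{-1/2}w_\lambda^*(\eta)\,e(\varpi_\nu\lambda\eta^{\nu/(1+\nu)})+O(\lambda^{-\ell-1}). \]
Summing over $k$ gives the result.
\end{proof}

We also use three classical tools \cite[Chapter 2]{GK}. The Weyl--van der Corput inequality says that if $z_n$ is supported on $N$ consecutive integers and $Q\ge1$ is an integer, then
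\begin{equation}\label{eqn:weyl}
\Bigl|\sum_nz_n\Bigr|^2\le\Bigl(1+\frac NQ\Bigr)\sum_{|q|<Q}\Bigl(1-\frac{|q|}Q\Bigr)\sum_nz_n\overline{z_{n+q}}.
\end{equation}
The Kusmin--Landau inequality says that $\sum e(f(n))\ll1/\min|f'|$ over any interval on which $f'$ is monotonic and $0<|f'|\le1/2$. The second derivative test says that $\sum e(f(n))\ll N\Lambda^{1/2}+\Lambda^{-1/2}$ over an interval of length at most $N$ on which $|f''|\asymp\Lambda$, where $N\ge1$.

The main step is a bilinear estimate.

\begin{lem}\label{lem:bilinear}
Let $N\le M$ be positive integers, let $D=MN$, and let $F\gg D^{2/3}$. Put $Q_0\colonequals(D^3/F^2)^{1/5}$, and suppose that $N\gg Q_0$. Then for $|a_m|,|b_n|\le1$,
\[ S\colonequals\sum_{M<m\le2M}\ \sum_{N<n\le2N}a_mb_n\,e\bigl(F(mn/D)^{-2/3}\bigr)\ll D^{1+\eps}Q_0^{-1/2}. \]
\end{lem}

\begin{proof}
We may suppose that $Q_0$ is large. Then $D$ is large, and so is $F/N\gg D^{1/6}$. Put $P_1\colonequals(DF)^{1/5}$ and $P_2\colonequals F/P_1$, so that
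\begin{equation}\label{eqn:ids}
FQ_0^2=DP_1,\qquad P_2Q_0^2=D,\qquad FQ_0^3P_1=D^2,\qquad P_1^2Q_0=D.
\end{equation}
The theorem of Robert--Sargos \cite[Theorem 1]{RS}, with one of its three variables fixed, gives
\[ S\ll D^{1+\eps}\bigl((F/(MN^2))^{1/4}+M^{-1/4}+N^{-1/2}+F^{-1/2}\bigr). \]
By the first two identities in \eqref{eqn:ids}, this suffices when $P_1\le N\le P_2$.

For the other values of $N$, let $Q\colonequals\lfloor\delta Q_0\rfloor$, where $\delta>0$ is a small constant. Let $w\ge0$ be a weight with $w\ge1$ on $[1,2]$. We apply Cauchy's inequality in $m$, insert $w(m/M)$, and apply \eqref{eqn:weyl} in $n$. The terms with $q=0$ contribute $O(D^2/Q)$ to $|S|^2$. For a pair $n<n'$, the sum over $m$ is that of Lemma \ref{lem:poisson} with $\nu=2/3$ and
\[ \lambda=\lambda(n,n')\colonequals FN^{2/3}(n^{-2/3}-n'^{-2/3})\asymp F(n'-n)/N. \]
With $\ell=2$, the integral and the error term in that lemma are $O(M\lambda^{-2})$, and these add up to $O(D)$ over all pairs. Therefore
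\begin{equation}\label{eqn:S2}
|S|^2\ll\frac DQ\Bigl(D+\sum_{1\le k\ll FQ/D}\Bigl(\frac Mk\Bigr)^{1/2}|S_k|\Bigr)\ll\frac DQ\Bigl(D+\Bigl(\frac{FQ}N\Bigr)^{1/2}\max_k|S_k|\Bigr).
\end{equation}
Here $S_k\colonequals\sum_{n,n'}b_n\overline{b_{n'}}\kappa(n,n')$, where
\[ \kappa(n,n')\colonequals\Bigl(1-\frac{n'-n}Q\Bigr)w_\lambda^*\Bigl(\frac{kM}\lambda\Bigr)e(\Phi(n,n')),\qquad\Phi\colonequals\varpi_{2/3}(kM)^{2/5}\lambda^{3/5} \]
if $n,n'\in(N,2N]$ and $0<n'-n<Q$, and $\kappa(n,n')\colonequals0$ otherwise. By the third identity in \eqref{eqn:ids}, it is enough to prove that
\begin{equation}\label{eqn:goal}
S_k\ll NQ(P_1/N)^{1/2}\log D.
\end{equation}
This is trivial if $N\le P_1$. So from now on $N>\max(P_1,P_2)$.

We difference a second time. Let $H\colonequals\lceil\delta N/P_1\rceil\asymp N/P_1$. Since $N\le D^{1/2}$, the last identity in \eqref{eqn:ids} and the hypothesis on $F$ give
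\begin{equation}\label{eqn:H}
H\ll Q^{1/2}\qquad\text{and}\qquad NH\ll D/P_1\ll F.
\end{equation}
Apply Cauchy's inequality in $n$, then \eqref{eqn:weyl} in $n'$ with parameter $H$, and then, with the sum over $n$ innermost, Cauchy's inequality in $n'$. This removes the coefficients and gives
\begin{equation}\label{eqn:Sk2}
|S_k|^2\ll\frac{NQ}H\Bigl(NQ+\sum_{1\le r<H}(NU_r)^{1/2}\Bigr),\qquad U_r\colonequals\sum_{x\in\Z}\Bigl|\sum_q\kappa(x-q,x+r)\overline{\kappa(x-q,x)}\Bigr|^2.
\end{equation}

Open the square in $U_r$, with variables $q_1,q_2$. The diagonal contributes $O(NQ)$. Fix $q_1<q_2$. The terms vanish unless each of $q_1,q_2,q_1+r,q_2+r$ is less than $Q$ and is $\asymp Q_k\colonequals kD/F$. The sum over $x$ runs over an interval. Its amplitude is bounded and has bounded variation, because $\lambda(u,u+z)$ is monotonic in $u$. Its phase is
\begin{align*}
f(x)&\colonequals\Phi(x-q_1,x+r)-\Phi(x-q_1,x)-\Phi(x-q_2,x+r)+\Phi(x-q_2,x)\\
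&\phantom{:}=\int_{q_1}^{q_2}\!\int_0^r\Phi_{12}(x-q,x+\tau)\dD\tau\dD q,
\end{align*}
where $\Phi_{12}$ is the mixed partial derivative. Now
\[ \Phi(u,u+z)=FQ_k^{2/5}z^{3/5}u^{-1}\chi(z/u) \]
for a fixed function $\chi$, analytic near $0$ with $\chi(0)>0$. Applying $(\partial_u-\partial_z)\partial_z$, we get
\[ \Phi_{12}(u,u+z)=FQ_k^{2/5}z^{-7/5}u^{-1}\chi_1(z/u), \]
with $\chi_1$ analytic near $0$ and $\chi_1(0)=\frac6{25}\chi(0)$. In the integral for $f$, the quantity $z=q+\tau\asymp Q_k$ does not depend on $x$, and $z/u\ll Q/N\ll\delta$. So for small $\delta$, the function $f''$ has constant sign, and
\[ |f'(x)|\asymp\frac{r(q_2-q_1)F}{Q_kN^2}\ll\frac{rF}{N^2}\le\frac{\delta P_2}N\le\delta, \]
with constants independent of $\delta$. By the Kusmin--Landau inequality and partial summation, the sum over $x$ is $\ll QN^2/(r(q_2-q_1)F)$. Thus
\[ U_r\ll NQ+\frac{N^2Q^2}{rF}\log D. \]
Inserting this in \eqref{eqn:Sk2} and using \eqref{eqn:H}, we conclude that
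\[ |S_k|^2\ll N^2Q^2\Bigl(\frac1H+\frac1{Q^{1/2}}+\Bigl(\frac N{HF}\Bigr)^{1/2}\Bigr)\log D\ll\frac{N^2Q^2}H\log D. \]
This proves \eqref{eqn:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:mobius}}]
With $Q_0=(D^3/F^2)^{1/5}\ll D^{1/3}$, the claimed bound is $D^{1+\eps}Q_0^{-1/2}$. So we may suppose that $Q_0$ is large, and then $Q_0<D$. Vaughan's identity \cite[Proposition 13.5]{IK} says that for $d>Q_0$,
\[ \mu(d)=-\sum_{\substack{bc\mid d\\b,c\le Q_0}}\mu(b)\mu(c)+\sum_{\substack{bc\mid d\\b,c>Q_0}}\mu(b)\mu(c). \]
Write $d=mn$, with $n=bc$ in the first sum and $n=b$ in the second. By the second derivative test in $m$, the terms of the first sum with $n\le Q_0$ contribute
\[ \ll D^\eps\sum_{n\le Q_0}\Bigl(F^{1/2}+\frac D{nF^{1/2}}\Bigr)\ll D^{1+\eps}Q_0^{-1/2}, \]
since $FQ_0^3\ll D^2$ and $F\gg Q_0$.

In all the other terms we have $m,n\gg Q_0$, because $D/Q_0^2\gg Q_0$, and the coefficients of $m$ and $n$ are bounded by the divisor function. Split $m$ and $n$ into dyadic ranges, and remove the condition $mn\in\mathcal I$ at the cost of a factor $O(\log D)$ \cite[Lemma 13.11]{IK}. Each resulting sum is bounded by Lemma \ref{lem:bilinear}, after interchanging $m$ and $n$ if necessary.
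\end{proof}

\section{Error term}\label{sec:RH}

In this section, we assume RH and prove Theorem \ref{thm:main}(c). By Proposition \ref{prop:RI}, we must show that $I(T)\ll T^{7/12+\eps}$.

Extend $L$ to an even function on $\R$; it is smooth near $0$. Let $\widehat L(\xi)\colonequals\int L(u)e(-u\xi)\dD u$, and put $g(\xi)\colonequals\xi^2\widehat L(\xi)$. Then $g$ is smooth and $g(\xi)\ll\min(\xi^2,1)$. Fix a smooth function $\phi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $g=\sum_Fg_F$ on $(0,\infty)$, where $F$ runs over the powers of $2$, and
\[ g_1\colonequals g\phi,\qquad g_F(\xi)\colonequals g(\xi)\bigl(\phi(\xi/F)-\phi(2\xi/F)\bigr)\quad(F\ge2). \]
We write $\widetilde f(s)\colonequals\int_0^\infty f(\xi)\xi^{-s-1}\dD\xi$.

\begin{lem}\label{lem:g}
The following statements hold.
\begin{enumerate}
\item[(a)] For $0<\sigma<1$, we have $K(s)\zeta(s-1)=\zeta(2-s)\widetilde g(s)$.
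\item[(b)] For $F\ge2$, we have $g_F(\xi)=\sum_xw_{x,F}(\xi/F)e(x\xi)$, where $x$ runs over $\pm x_1,\pm1,\pm x_2,\pm x_3$ and the $w_{x,F}$ are weights.
\item[(c)] For $F\ge1$ and $1/2\le\sigma\le1$, we have $\widetilde{g_F}(s)\ll F^{-\sigma-1/2}(1+|t|/F)^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $W(y)\colonequals y\sum_{k\ge1}L(k/y)$. Then $W(y)=0$ for $y\le1/2$, and $\widetilde W(s)=K(s)\zeta(s-1)$ for $\sigma>2$. By Poisson summation,
\[ W(y)=\tfrac12\widehat L(0)y^2-\tfrac12L(0)y+W_1(y),\qquad W_1(y)\colonequals\sum_{j\ge1}j^{-2}g(jy)\ll1. \]
For $k=1,2$, the integral $\int_{1/2}^\infty y^{k-s-1}\dD y$ continues to $-\int_0^{1/2}y^{k-s-1}\dD y$ in $\sigma<1$. So the continuation of $\widetilde W$ to $0<\sigma<1$ is $\widetilde{W_1}(s)=\zeta(2-s)\widetilde g(s)$.

For (b), use a partition of unity to write $L(u)=\sum_xL_x(u+x)$, where each $L_x$ is continuous, compactly supported, and smooth on $(-\infty,0]$ and on $[0,\infty)$. Then $\widehat L(\xi)=\sum_xe(x\xi)\widehat{L_x}(\xi)$. The function $u^kL_x(u)$ is $C^k$ and piecewise smooth, so the $k$th derivative of $\widehat{L_x}$ is $O_k(\xi^{-k-2})$. This gives (b).

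For (c) with $F\ge2$, we have $\widetilde{g_F}(s)=F^{-s}\sum_x\int w_{x,F}(u)u^{-s-1}e(xFu)\dD u$. If $|t|\asymp F$, then each integral is $O(F^{-1/2})$, since its phase has second derivative $\asymp F$. Otherwise it is $O((F+|t|)^{-3})$, by integration by parts. For $F=1$, the claim follows directly by integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}(c)}]
Define
\[ \Delta_F(T)\colonequals\frac1{2\pi i}\int_{(\sigma)}\widetilde{g_F}(s)\frac{\zeta(s/2)}{\zeta(s)}T^s\dD s,\qquad\Delta(T)\colonequals\sum_F\Delta_F(T). \]
On RH, the integral is independent of $\sigma\in(1/2,1]$. Taking absolute values and using Lemma \ref{lem:g}(c) and \eqref{eqn:zetams}, we obtain
\begin{equation}\label{eqn:DeltaF}
\Delta_F(T)\ll T^\sigma F^{1-3\sigma/2+\eps}\qquad(1/2<\sigma<1).
\end{equation}
On the line $\sigma=3/4$ all sums and integrals converge absolutely. So Lemmas \ref{lem:meansq} and \ref{lem:g}(a) give
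\begin{equation}\label{eqn:IDelta}
I(T)=\sum_{n,j\ge1}\frac{C_n}{j^2}\,\Delta\Bigl(\frac{jT}{\sqrt n}\Bigr).
\end{equation}
Also $\Delta(T)\ll T^{3/4}$ for all $T>0$. Hence a bound $\Delta(T)\ll T^\vartheta$ for large $T$, with $0<\vartheta\le3/4$, holds for all $T>0$, and by \eqref{eqn:IDelta} it implies $I(T)\ll T^\vartheta$. So it suffices to bound $\Delta(T)$.

By \eqref{eqn:DeltaF} with $\sigma=3/4$, the terms with $F>T^2$ contribute $O(T^{1/2+\eps})$. With $\sigma$ close to $1/2$, we get
\begin{equation}\label{eqn:smallF}
\Delta_F(T)\ll T^{1/2+\eps}F^{1/4}\qquad(F\le T^2),
\end{equation}
which is $O(T^{7/12+\eps})$ for $F\le T^{1/3}$.

There remain $O(\log T)$ values of $F$. We treat more generally $T^\eps\le F\le T^2$, with a parameter $0<Y\le T/F$. Take $\sigma=1$. On RH, Perron's formula gives
\[ \frac1{\zeta(s)}=\sum_{d\le Y}\frac{\mu(d)}{d^s}+O\bigl(Y^{-1/2+\eps}(1+|t|)^\eps\bigr) \]
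(see \cite{MV} or \cite[\S14.25]{Titchmarsh}; for $Y<1$ this is Littlewood's bound). By Lemma \ref{lem:g}(c) and the mean square of $\zeta$ on the critical line, the error contributes $O(T^{1+\eps}(FY)^{-1/2})$. In each of the other terms we move the line to $\sigma=3$, passing the pole of $\zeta(s/2)$. This gives
\begin{equation}\label{eqn:split}
\Delta_F(T)=\sum_{d\le Y}\mu(d)\Bigl(\sum_{m\ge1}g_F\Bigl(\frac T{d\sqrt m}\Bigr)-\int_0^\infty g_F\Bigl(\frac T{d\sqrt u}\Bigr)\dD u\Bigr)+O\Bigl(\frac{T^{1+\eps}}{(FY)^{1/2}}\Bigr).
\end{equation}

Now insert Lemma \ref{lem:g}(b). By complex conjugation, it is enough to treat a term with $x>0$. Apply Lemma \ref{lem:poisson} with $\nu=1/2$, $\lambda=xF$, $M=(T/(dF))^2$, and $\ell\ge1/\eps$. The errors add up to $O(1)$. Put $D_k\colonequals T(k/x)^{1/2}F^{-3/2}$, so that $kM/\lambda=(D_k/d)^2$. Then the main terms add up to
\[ (xF)^{1/2}\sum_{k\ge1}\frac1k\sum_{d\le Y}\mu(d)\,w(d/D_k)\,e\bigl(\varpi_{1/2}\,xF(d/D_k)^{-2/3}\bigr), \]
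where $w(u)\colonequals u^{-1}w_\lambda^*(u^{-2})$ is a weight. Only $k$ with $D_k\ll Y$ contribute, and these satisfy $k\ll T^2$. Splitting the sum over $d\asymp D_k$ into $O(1)$ dyadic ranges and using partial summation, we find that
\begin{equation}\label{eqn:key}
\Delta_F(T)\ll\frac{T^{1+\eps}}{(FY)^{1/2}}+T^\eps F^{1/2}\sup\Bigl|\sum_{d\in\mathcal I}\mu(d)\,e\bigl(F'(d/D)^{-2/3}\bigr)\Bigr|.
\end{equation}
The supremum is over $1\le D\le Y$, intervals $\mathcal I\subseteq[D,2D]$, and $F'\asymp F$; it is zero if $Y<1$.

For $F>T^{1/3}$, choose $Y=T^{5/6}/F$. Then $Y\le T^{1/2}\le F^{3/2}$, so Proposition \ref{prop:mobius} applies, and
\[ \Delta_F(T)\ll T^\eps\bigl(T(FY)^{-1/2}+(FY)^{7/10}\bigr)\ll T^{7/12+\eps}. \]
Thus $I(T)\ll T^{7/12+\eps}$, and $R(X)\ll T^{31/12+\eps}\ll X^{31/144+\eps}$.
\end{proof}

The same argument shows what would close the remaining gap. The hypothesis below is unproved.

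\begin{prop}\label{prop:sqrt}
Suppose that $\sum_{d\le D}\mu(d)e(\xi d^{-2/3})\ll D^{1/2}(D+|\xi|)^\eps$ for every $\eps>0$, uniformly for $D\ge1$ and $\xi\in\R$. Then $R(X)\ll X^{5/24+\eps}$.
\end{prop}

\begin{proof}
The case $\xi=0$ of the hypothesis is RH. Use \eqref{eqn:smallF} for $F<T^\eps$, and \eqref{eqn:key} with $Y=T/F$ for $T^\eps\le F\le T^2$. This gives $\Delta(T)\ll T^{1/2+\eps}$, and we conclude as before.
\end{proof}

\section{Computations}\label{sec:comp}

We finish with a check against the values of $N(10^m)$ computed in \cite[\S6]{PPV}; nothing above depends on it. The second column below is taken from that paper, and the third is derived from it using \eqref{eqn:c2}.

\[
{\renewcommand{\arraystretch}{1.1}
\begin{array}{c||c|c}
m & \dfrac{N(X)-c_1X^{1/3}\log X}{X^{1/3}} & \dfrac{N(X)-c_1X^{1/3}\log X-c_2X^{1/3}}{X^{5/24}}\\[0.1in]
\hline\hline
18 & 0.16276 & -0.2\\
19 & 0.16226 & -0.4\\
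20 & 0.16285 & -0.3\\
21 & 0.16333 & -0.2\\
22 & 0.16335 & -0.3\\
23 & 0.16366 & -0.1\\
24 & 0.16366 & -0.2\\
25 & 0.16347 & -0.5
\end{array}}
\]

The data are consistent with $c_2=0.163839\ldots$ and with an error of size about $X^{5/24}$. In this range $X^{1/24}$ is at most about $11$, so the term $O(X^{1/6})$ in Proposition \ref{prop:integral} need not yet be negligible. By Theorem \ref{thm:order} and \eqref{eqn:N3N}, the quantity in the last column changes sign infinitely often as $X\to\infty$.

\end{document}
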